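# A short proof of the slicing theorem for stress–strain duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cicco and Scilla defined, by slicing along a finite frame of directions, a pairing between a bounded stress field and the strain of a function of bounded deformation. They proved that it is a measure, that it satisfies Gauss–Green formulas, and that it agrees with the distributional pairing. We give a short proof of their theorem. It uses neither the structure theorem for $BD$ nor the decomposition into absolutely continuous, jump and Cantor parts. The key step is a mollification lemma, obtained by comparing two product rules. The proof also shows that the pairing does not depend on the frame, which answers a question of those authors.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^N$ be open. Radon measures are locally finite and may be signed or vector valued. We write $f_\varepsilon=\rho_\varepsilon*f$, where $\rho\ge0$ is a smooth, compactly supported, **even** mollifier.

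A *frame* is a finite set $\Xi$ of unit vectors such that the matrices $\xi\otimes\xi$, $\xi\in\Xi$, form a basis of $\mathbb R^{N\times N}_{\rm sym}$. Throughout, we assume that
$$
A=\sum_{\xi\in\Xi}a^\xi\,\xi\otimes\xi\in L^\infty_{\rm loc}(\Omega),\qquad\text{each }D_\xi a^\xi\text{ is a Radon measure},\qquad u\in BD_{\rm loc}(\Omega).
$$
The condition on $A$ is the local form of the class $BV^\infty_\Xi$ of [7]. Put $w^\xi=u\cdot\xi$. In the sense of distributions,
$$
D_\xi w^\xi=(\xi\otimes\xi):Eu,\qquad \operatorname{Div}A=\sum_\xi\xi\,D_\xi a^\xi,\qquad \operatorname{div}(Au)=\sum_\xi D_\xi(a^\xi w^\xi).\tag{1}
$$

**Traces.** A locally integrable function $f$ *has traces* $f^\pm(x)$ at $x$, with respect to a unit vector $n$, if the averages of $|f-f^\pm(x)|$ over the half-balls $\{z\in B_r(x):\pm(z-x)\cdot n>0\}$ tend to $0$ as $r\to0$. The two traces may be equal. At such a point we put $f^*=(f^++f^-)/2$. Since $\rho$ is even,
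$$
f_\varepsilon(x)\to f^*(x).\tag{2}
$$
Let $Z_u$ be the set of points at which $u$ has traces for no $n$. In the usual notation, $Z_u=S_u\setminus J_u$.

**The two pairings.** For a direction $\xi$ and $y\in\xi^\perp$, write $f_y(t)=f(y+t\xi)$ and $\Omega_y=\{t:y+t\xi\in\Omega\}$. For $BV_{\rm loc}$ functions of one variable, put $(a,Dw)=D(aw)-w^*Da$. The *slicing pairing* $P_\Xi=((A:Eu))_\Xi$ is
$$
\langle P_\Xi,\varphi\rangle=\sum_{\xi\in\Xi}\int_{\xi^\perp}\int_{\Omega_y}\varphi_y\,d(a^\xi_y,Dw^\xi_y)\,dy,\qquad\varphi\in C_c^\infty(\Omega).
$$
The *distributional pairing* is
$$
(A:Eu)=\operatorname{div}(Au)-u^*\cdot\operatorname{Div}A,
$$
whenever the last term is defined.

**Normal traces.** We use the standard definition from [2], as does [7]. For an open set $G\Subset\Omega$ of class $C^1$, the function $\operatorname{Tr}(A,\partial G)$ is determined by
$$
\int_{\partial G}\varphi\operatorname{Tr}(A,\partial G)\,d\mathcal H^{N-1}=\operatorname{Div}(\varphi A)(G),\qquad\varphi\in C_c^\infty(\Omega).\tag{3}
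$$
Let $\Sigma\subset\Omega$ be countably $\mathcal H^{N-1}$-rectifiable and oriented by $\nu$. Up to an $\mathcal H^{N-1}$-null set, split it into Borel pieces $\Sigma_i\subset\partial G_i^+\cap\partial G_i^-$, where $G_i^\pm\Subset\Omega$ are $C^1$ open sets with inner normals $\pm\nu$ on $\Sigma_i$. Then
$$
\operatorname{Tr}^\pm(A,\Sigma)=\mp\operatorname{Tr}(A,\partial G_i^\pm)\quad\text{on }\Sigma_i.\tag{4}
$$

For a set $F\Subset\Omega$ of finite perimeter, $F^0$ and $F^1$ denote the sets of points of density $0$ and $1$. We orient the reduced boundary $\partial^*F$ by the inner normal $\nu$. The function $u$ has traces $u^\pm$ with respect to $\nu$ at $\mathcal H^{N-1}$-a.e. point of $\partial^*F$ [5, Proposition 4.1]. This fact is needed only to give meaning to part (d) below.

### Statement

**Theorem.**

**(a)** *The pairing $P_\Xi$ is a well-defined Radon measure, and*
$$
|P_\Xi|(B)\le\|A\|_{L^\infty(U)}\,|Eu|(B)\tag{5}
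$$
*for every open $U\Subset\Omega$ and every Borel $B\subset U$. Moreover,*
$$
P_\Xi=\lim_{\varepsilon\to0}A:Eu_\varepsilon\quad\text{in }\mathcal D'(\Omega).\tag{6}
$$
*In particular, $P_\Xi$ is the same for all frames for which $A$ satisfies the standing assumption.*

**(b)** *If $u$ is locally bounded and*
$$
|\operatorname{Div}A|(Z_u)=0,\tag{H}
$$
*then $P_\Xi=(A:Eu)$.*

**(c)** *Let $u$ be possibly unbounded. Suppose that*
$$
|D_\xi a^\xi|(Z_u)=0\quad\text{for every }\xi\in\Xi,\tag{H$_\Xi$}
$$
*and that $u^*\cdot\xi\in L^1_{\rm loc}(|D_\xi a^\xi|)$ for every $\xi\in\Xi$. Put $M_\Xi=\sum_\xi(u^*\cdot\xi)\,D_\xi a^\xi$. Then*
$$
\operatorname{div}(Au)=M_\Xi+P_\Xi .
$$

**(d)** *Under the assumptions of* (c), *let $F\Subset\Omega$ have finite perimeter, and suppose that $u^\pm$ are $\mathcal H^{N-1}$-integrable on $\partial^*F$. Then*
$$
\begin{aligned}
(M_\Xi+P_\Xi)(F^1)&=-\int_{\partial^*F}u^+\cdot\operatorname{Tr}^+(A,\partial^*F)\,d\mathcal H^{N-1},\\
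(M_\Xi+P_\Xi)(F^1\cup\partial^*F)&=-\int_{\partial^*F}u^-\cdot\operatorname{Tr}^-(A,\partial^*F)\,d\mathcal H^{N-1}.
\end{aligned}
$$

Since $Z_u$ is Lebesgue null, (H) is equivalent to the condition $|\operatorname{Div}^sA|(S_u\setminus J_u)=0$ of [7]. By (1), (H$_\Xi$) implies (H). The theorem therefore contains all of [7, Theorem 1.1].

### Previous work and what is new

The distributional pairing for stresses with $\operatorname{Div}A\in L^N$ is due to Kohn and Temam [8]. De Cicco and Scilla [7] introduced the slicing pairing. They proved (5) with a frame-dependent constant, parts (c) and (d), and part (b) under the additional assumption that either $|E^cu|(S_A)=0$ or (H$_\Xi$) holds. Theirs is the only earlier proof I know of. It has two substantial components.

1. To identify pointwise values and traces of $u$ with those of its slices, it uses the structure theorem of Ambrosio, Coscia and Dal Maso [1, Theorem 4.5], together with an extension of the argument proving that theorem.
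2. To prove consistency under (H), it computes the absolutely continuous, jump and Cantor parts of $(A:Eu)$ by separate differentiation and blow-up arguments. It then slices each part.

Here both components are replaced by Lemma 1 below, which concerns two scalar functions and one direction. The proof also gives more than the original statement.

- Formula (6) proves independence of the frame. For the Cantor part, this was left open in [7].
- The constant in (5) is $1$.
- Part (b) needs only (H), the condition used to define $(A:Eu)$.

Representing $P_\Xi$ by limits along lines, and integrating one-dimensional Leibniz and Gauss–Green formulas, are ideas from [7]. We prove these steps in full and use no result of [7] or [1].

Lemma 1 has a precedent in the case $f=g=\chi_F$. Comi and Magnani [6], following Ambrosio and Figalli [3, Proposition 4.3], showed without blow-ups that $(\chi_F)_\varepsilon$ converges weakly* to $1/2$ with respect to the perimeter measure. The new point here is to identify the limit of $f_\varepsilon$ with respect to the derivative of *any other* function $g$.

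## 2. Classical tools

In Sections 2 and 3 we fix a unit vector $\xi$, write $D=D_\xi$, and put
$$
V=\{f\in L^1_{\rm loc}(\Omega):Df\text{ is a Radon measure}\}.
$$
"Almost every line" means the line $y+\mathbb R\xi$ for a.e. $y\in\xi^\perp$. We use three textbook facts.

**(F1) One variable** [4, Section 3.2 and Example 3.97]. A $BV_{\rm loc}$ function of one variable has essential one-sided limits everywhere, and
$$
Df((s,t))=f(t-)-f(s+),\qquad Df([s,t])=f(t+)-f(s-).
$$
For two such functions, $D(fg)=f^*Dg+g^*Df$.

**(F2) Slicing a directional derivative** [4, Theorem 3.103, together with Fubini's theorem]. A function $f\in L^1_{\rm loc}(\Omega)$ belongs to $V$ if and only if $f_y\in BV_{\rm loc}(\Omega_y)$ for a.e. $y$ and $\int|Df_y|(K_y)\,dy<\infty$ for every compact $K\subset\Omega$. In that case the measures $Df_y$ and $|Df_y|$ depend measurably on $y$, and
$$
Df=\int_{\xi^\perp}Df_y\,dy,\qquad |Df|=\int_{\xi^\perp}|Df_y|\,dy.
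$$
In particular, a set that misses almost every line is $|Df|$-null for every $f\in V$. This applies to every $\mathcal H^{N-1}$-null set.

**(F3) Sets of finite perimeter** [4, Theorems 3.59 and 3.61]. If $F$ has finite perimeter, then $\partial^*F$ is countably $\mathcal H^{N-1}$-rectifiable and
$$
D\chi_F=(\nu\cdot\xi)\,\mathcal H^{N-1}\llcorner\partial^*F.
$$
On $\partial^*F$ the function $\chi_F$ has traces $(1,0)$ with respect to $\nu$. The complement of $F^0\cup F^1\cup\partial^*F$ is $\mathcal H^{N-1}$-null.

**Limits along lines.** Given $f\in V$, choose a Borel representative and put
$$
f^r(x)=\lim_{k\to\infty}k\int_0^{1/k}f(x+t\xi)\,dt,\qquad
f^\ell(x)=\lim_{k\to\infty}k\int_0^{1/k}f(x-t\xi)\,dt,\qquad
\bar f=\frac{f^r+f^\ell}2 .
$$
Where a finite limit does not exist, we assign the value $0$. These are Borel functions. At every point of almost every line, $f^r$ and $f^\ell$ are the right and left limits of the slice, and $\bar f$ is its precise representative. By (F2), the exceptional lines can be ignored in every integral against $Dg$ with $g\in V$.

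Facts (F1) and (F2) give the following product rule. If $f,g\in V$, $f$ is locally bounded, and $\bar g\in L^1_{\rm loc}(|Df|)$, then
$$
fg\in V,\qquad D(fg)=\bar f\,Dg+\bar g\,Df.\tag{7}
$$
Fact (F2) also shows that $V$ is stable under the truncations $T_k(s)=\max\{-k,\min\{s,k\}\}$. Thus, although $u$ cannot in general be truncated within $BD$, the scalar function $u\cdot\xi$ can be truncated within $V$.

## 3. The mollification lemma

Let $f\in L^\infty_{\rm loc}(\Omega)$, $g\in V$ and $\varphi\in C_c^\infty(\Omega)$. Then
$$
\int\varphi f\,\partial_\xi g_\varepsilon\,dx=\int(\varphi f)_\varepsilon\,dDg=\int\varphi f_\varepsilon\,dDg+O(\varepsilon).\tag{8}
$$
The first equality holds because $\rho$ is even. The second holds because $\varphi$ is Lipschitz, so that $(\varphi f)_\varepsilon-\varphi f_\varepsilon=O(\varepsilon)$ uniformly, with support in a fixed compact set.

**Lemma 1.** *Let $f,g\in V$, with $f$ locally bounded. For every compactly supported $h\in L^1(|Dg|)$,*
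$$
\lim_{\varepsilon\to0}\int h\,f_\varepsilon\,dDg=\int h\,\bar f\,dDg.
$$

*Proof.* Multiply $f$ and $g$ by a smooth cutoff equal to $1$ near the support of $h$. We may then assume that $\Omega=\mathbb R^N$ and that $f,g$ have compact support.

We may also assume that $g$ is bounded. Indeed, let $\theta(y+t\xi)=1+|Dg_y|(\mathbb R)$, which is constant on each line. Then $|g/\theta|\le1$ a.e., and $D(g/\theta)=\theta^{-1}Dg$ by (F2). So we can replace $(g,h)$ by $(g/\theta,\theta h)$.

Put $m=|Df|+|Dg|$, and write $Df=\alpha m$ and $Dg=\beta m$. Every sequence $\varepsilon\to0$ has a subsequence along which
$$
f_\varepsilon\overset*\rightharpoonup\bar f+p,\qquad g_\varepsilon\overset*\rightharpoonup\bar g+q\qquad\text{in }L^\infty(m),
$$
for some $p,q\in L^\infty(m)$. Using (8), pass to the limit in the identity $D(fg_\varepsilon)=f\,\partial_\xi g_\varepsilon+g_\varepsilon Df$. This gives a second product rule:
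$$
D(fg)=(\bar f+p)\,Dg+(\bar g+q)\,Df.
$$
Comparison with (7) yields
$$
p\beta+q\alpha=0\qquad m\text{-a.e.}
$$
The same computation for the pair $(f,f)$, along the same subsequence, yields $p\alpha=0$. Multiplying the last display by $p$, we get $p^2\beta=0$. Hence $p\beta=0$ $m$-a.e., and along the subsequence
$$
\int hf_\varepsilon\,dDg\to\int h(\bar f+p)\beta\,dm=\int h\bar f\,dDg.
$$
The limit does not depend on the subsequence, so the lemma follows. ∎

**Corollary 2.** *Let $f,g\in V$. For $|Dg|$-a.e. $x$, if $f$ has traces at $x$, then $\bar f(x)=f^*(x)$.*

*Proof.* Suppose first that $f$ is bounded. On the Borel set where the sequence $f_{1/j}$ converges, its limit equals $\bar f$ $|Dg|$-a.e., by Lemma 1 and dominated convergence. The claim follows from (2).

In general, $T_kf$ has traces $T_k(f^\pm)$ wherever $f$ has traces $f^\pm$. By the bounded case, at $|Dg|$-a.e. such point,
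$$
T_k(f^r)+T_k(f^\ell)=T_k(f^+)+T_k(f^-)\qquad\text{for all }k\in\mathbb N.
$$
Let $k\to\infty$. ∎

## 4. Proof of (a), (b) and (c)

From now on, the constructions of Section 2 are applied to $a^\xi$ and $w^\xi$ in their own direction $\xi$. Both functions belong to the corresponding space $V$, by assumption and by (1).

**(a)** By (F1), $(a^\xi_y,Dw^\xi_y)=(a_y^\xi)^*Dw^\xi_y$ for a.e. $y$. Here $(a_y^\xi)^*$ is the slice of the Borel function $\bar a^\xi\in L^\infty_{\rm loc}(|D_\xi w^\xi|)$. By (F2), $P_\Xi$ is therefore well defined, and it is the Radon measure
$$
P_\Xi=\sum_\xi\bar a^\xi\,D_\xi w^\xi.\tag{9}
$$
For $\varphi\in C_c^\infty(\Omega)$, formula (8) and Lemma 1 give
$$
\int\varphi\,A:Eu_\varepsilon\,dx=\sum_\xi\int\varphi\,a^\xi\,\partial_\xi w^\xi_\varepsilon\,dx\ \longrightarrow\ \sum_\xi\int\varphi\,\bar a^\xi\,dD_\xi w^\xi .
$$
This proves (6). If $\varphi$ is supported in $U$, the inequality $|Eu_\varepsilon|\le\rho_\varepsilon*|Eu|$ then gives
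$$
|\langle P_\Xi,\varphi\rangle|\le\|A\|_{L^\infty(U)}\lim_{\varepsilon\to0}\int|\varphi|_\varepsilon\,d|Eu|=\|A\|_{L^\infty(U)}\int|\varphi|\,d|Eu|,
$$
which proves (5).

**(b)** Since $u_\varepsilon$ is smooth and $A$ is symmetric,
$$
\operatorname{div}(Au_\varepsilon)=u_\varepsilon\cdot\operatorname{Div}A+A:Eu_\varepsilon.\tag{10}
$$
The left side tends to $\operatorname{div}(Au)$ in distributions. The last term tends to $P_\Xi$ by (6). By (2), (H) and dominated convergence, $u_\varepsilon\to u^*$ in $L^1_{\rm loc}(|\operatorname{Div}A|)$. Hence $\operatorname{div}(Au)=u^*\cdot\operatorname{Div}A+P_\Xi$.

**(c)** By (H$_\Xi$) and Corollary 2, $\bar w^\xi=u^*\cdot\xi$ holds $|D_\xi a^\xi|$-a.e. The integrability assumption allows us to apply (7), which gives
$$
a^\xi w^\xi\in V,\qquad D_\xi(a^\xi w^\xi)=(u^*\cdot\xi)\,D_\xi a^\xi+\bar a^\xi\,D_\xi w^\xi.\tag{11}
$$
Sum over $\xi$ and use (1) and (9). ∎

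## 5. Proof of (d)

Fix $\xi$ again. For $f\in V$ and a vector $n$, put $f^{[n]}=f^r$ if $n\cdot\xi>0$, and $f^{[n]}=f^\ell$ otherwise. When $n\cdot\xi\neq0$, this is the limit of $f$ along the line, taken from the side to which $n$ points.

**Lemma 3.** *Let $F\Subset\Omega$ have finite perimeter and inner normal $\nu$. Put $\chi=\chi_F$, and let $f\in V$.*

(i) *If $f^{[\pm\nu]}\in L^1(|D\chi|)$, then*
$$
Df(F^1)=-\int f^{[\nu]}\,dD\chi,\qquad Df(F^1\cup\partial^*F)=-\int f^{[-\nu]}\,dD\chi.
$$

(ii) *If $f$ has traces $f^\pm$ with respect to $\nu$ at $\mathcal H^{N-1}$-a.e. point of $\partial^*F$, then $f^{[\pm\nu]}=f^\pm$ holds $|D\chi|$-a.e.*

*Proof.* By (F2), almost every slice $\chi_y$ agrees a.e. with the indicator of a finite union of disjoint nondegenerate compact intervals in $\Omega_y$. Its derivative has mass $+1$ at each left endpoint and $-1$ at each right endpoint. Hence $D\chi=(\chi^r-\chi^\ell)|D\chi|$. Comparison with (F3) gives $\chi^r-\chi^\ell=\operatorname{sign}(\nu\cdot\xi)\ne0$ $|D\chi|$-a.e. In other words,
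$$
\chi^{[\nu]}=1,\qquad\chi^{[-\nu]}=0\qquad|D\chi|\text{-a.e.}\tag{12}
$$

(i) On almost every line, the union of the open intervals is $\{\bar\chi=1\}$, and the union of the closed intervals is $\{\bar\chi>0\}$. By (12), the limits of $f$ at their endpoints are $f^{[\nu]}$ from inside and $f^{[-\nu]}$ from outside. Apply (F1) to each interval and integrate in $y$:
$$
Df(\{\bar\chi=1\})=-\int f^{[\nu]}\,dD\chi,\qquad Df(\{\bar\chi>0\})=-\int f^{[-\nu]}\,dD\chi.
$$
By Corollary 2 and (F3), $\bar\chi=\chi_{F^1}+\frac12\chi_{\partial^*F}$ holds $|Df|$-a.e. This proves (i).

(ii) It suffices to prove the assertion for every $T_kf$, so assume that $f$ is bounded. Then $\chi f\in V$ by (7), and $\chi f$ has traces $(f^+,0)$ at $\mathcal H^{N-1}$-a.e. point of $\partial^*F$. By (12) and Corollary 2,
$$
f^{[\nu]}=2\,\overline{\chi f}=2(\chi f)^*=f^+\qquad|D\chi|\text{-a.e.}
$$
The same argument applied to $(1-\chi)f$ gives $f^{[-\nu]}=f^-$. ∎

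We first compute the normal traces of $A$. Let $G\Subset\Omega$ be a $C^1$ open set with inner normal $n$, so that $G^1=G$ and $\partial^*G=\partial G$. For $\varphi\in C_c^\infty(\Omega)$, Lemma 3(i) gives
$$
\operatorname{Div}(\varphi A)(G)=\sum_\xi\xi\,D_\xi(\varphi a^\xi)(G)=-\int_{\partial G}\varphi\sum_\xi(a^\xi)^{[n]}(n\cdot\xi)\,\xi\,d\mathcal H^{N-1}.
$$
By the definitions (3) and (4), it follows that
$$
\operatorname{Tr}^\pm(A,\partial^*F)=\sum_\xi(a^\xi)^{[\pm\nu]}(\nu\cdot\xi)\,\xi\qquad\mathcal H^{N-1}\text{-a.e. on }\partial^*F.\tag{13}
$$

Next, Lemma 3(ii) applied to $w^\xi$ gives
$$
(a^\xi w^\xi)^{[\pm\nu]}=(a^\xi)^{[\pm\nu]}\,(u^\pm\cdot\xi)\qquad|D_\xi\chi_F|\text{-a.e.}
$$
These functions are $|D_\xi\chi_F|$-integrable, because $a^\xi$ is locally bounded and $u^\pm$ are integrable on $\partial^*F$. Write $F_+=F^1$ and $F_-=F^1\cup\partial^*F$. Using (11), Lemma 3(i) and (13) in turn, we obtain
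$$
\begin{aligned}
(M_\Xi+P_\Xi)(F_\pm)&=\sum_\xi D_\xi(a^\xi w^\xi)(F_\pm)\\
&=-\int_{\partial^*F}\sum_\xi(a^\xi)^{[\pm\nu]}(u^\pm\cdot\xi)(\nu\cdot\xi)\,d\mathcal H^{N-1}\\
&=-\int_{\partial^*F}u^\pm\cdot\operatorname{Tr}^\pm(A,\partial^*F)\,d\mathcal H^{N-1}.
\end{aligned}
$$
This proves (d) and completes the proof of the theorem. ∎

## 6. Two complements

**The Kohn–Temam pairing.** Suppose that $\operatorname{Div}A\in L^N_{\rm loc}$. Since $BD_{\rm loc}\subset L^{N/(N-1)}_{\rm loc}$ [9, Chapter II, Theorem 2.2], we have $u_\varepsilon\cdot\operatorname{Div}A\to u\cdot\operatorname{Div}A$ in $L^1_{\rm loc}$. Passing to the limit in (10) shows that $P_\Xi$ is the Kohn–Temam pairing for every $u\in BD_{\rm loc}$. No boundedness of $u$ and no compatibility condition is needed.

**Stresses of bounded variation.** Suppose that $A\in BV_{\rm loc}\cap L^\infty_{\rm loc}$. Then $A$ has traces $\mathcal H^{N-1}$-a.e. [4, Theorem 3.78]. It therefore has traces $|Eu|$-a.e., by (F2), because $Eu$ is a linear combination of the measures $D_\xi w^\xi$ with constant matrix coefficients. Corollary 2 gives $\bar a^\xi=(a^\xi)^*$ $|D_\xi w^\xi|$-a.e., and (9) becomes $P_\Xi=A^*:Eu$. This recovers the formula for $BV$ stresses in [7].

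## References

[1] L. Ambrosio, A. Coscia, G. Dal Maso, *Fine properties of functions with bounded deformation*, Arch. Rational Mech. Anal. 139 (1997), 201–238.

[2] L. Ambrosio, G. Crippa, S. Maniglia, *Traces and fine properties of a BD class of vector fields and applications*, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 527–561.

[3] L. Ambrosio, A. Figalli, *Surface measures and convergence of the Ornstein–Uhlenbeck semigroup in Wiener spaces*, Ann. Fac. Sci. Toulouse Math. (6) 20 (2011), 407–438.

[4] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[5] J.-F. Babadjian, *Traces of functions of bounded deformation*, Indiana Univ. Math. J. 64 (2015), 1271–1290.

[6] G. E. Comi, V. Magnani, *The Gauss–Green theorem in stratified groups*, Adv. Math. 360 (2020), 106916; arXiv:1806.04011.

[7] V. De Cicco, G. Scilla, *A slicing approach to stress-strain duality*, arXiv preprint, July 2026; also cvgmt.sns.it/paper/7858.

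[8] R. Kohn, R. Temam, *Dual spaces of stresses and strains, with applications to Hencky plasticity*, Appl. Math. Optim. 10 (1983), 1–35.

[9] R. Temam, *Mathematical Problems in Plasticity*, Gauthier-Villars, Paris, 1985.
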